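\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Perelomov's completeness problem for\\[2mm]
arbitrary vectors in Bergman spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\small
Let a Fuchsian group $\Gamma$ act on the weighted Bergman space of weight $s>1$. If the $\Gamma$-orbit of some function is complete, then $(s-1)\Area(\Gamma\backslash\D)\le4\pi$. The converse is known for suitably chosen functions and for reproducing kernels. We prove it for every non-zero function and almost every conjugate of $\Gamma$. More generally, any $m$ linearly independent functions generate, under almost every conjugate, a module of the largest possible von Neumann dimension. We assume nothing about the regularity of the functions, or about torsion and cusps of $\Gamma$. The exceptional set of conjugates can be dense. On any bounded symmetric domain we show that, generically, every non-zero function generates at least as large a dimension as the reproducing kernels do.
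\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The orbit of a non-zero vector under an irreducible unitary representation of a Lie group spans a dense subspace. In 1972 Perelomov \cite{Pe1} asked when this remains true for a discrete subgroup $\Gamma$, and whether the answer can be read off from the covolume of $\Gamma$. The basic semisimple case is that of a Fuchsian group acting on a weighted Bergman space of the disc, that is, on a holomorphic discrete series of $\PSL(2,\R)$.

One half of the answer is the density theorem. The Bergman space has a von Neumann dimension $d$ over $\Gamma$, proportional to the covolume \cite{AS,GHJ,Ra}. No orbit is complete if $d>1$, and \emph{some} vector has a complete orbit if $d\le1$; see \cite{Be,RV}. The theorem does not tell us whether the orbit of a \emph{given} vector is complete. For the reproducing kernel this was studied by Perelomov \cite{Pe2} and Kelly-Lyth \cite{KL}, and it is related to the sampling theorem of Seip \cite{Se}. Jones \cite{Jo} proved that the kernel at a point with trivial stabilizer has a complete orbit exactly when $d\le1$. These works use the fact that a function orthogonal to the orbit is a holomorphic function with prescribed zeros, and no such description is available for a general vector. Abreu and Speckbacher \cite{AbS}, who consider other generating vectors, point out that their necessary condition lacks a sufficient counterpart for a given vector.

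The condition $d\le1$ cannot be sufficient for all vectors and all lattices, because each lattice has non-zero invariant subspaces of arbitrarily small dimension. In this paper we show that it becomes sufficient for every non-zero vector once the lattice is put in general position: the orbit is complete for almost every conjugate of $\Gamma$. The same holds for any finite number of vectors, with the expected threshold.

The strategy is as follows. Move a point where $f$ does not vanish to the origin. The rotations $f(e^{i\theta}z)$ of $f$ are the boundary values of the analytic disc $w\mapsto f(wz)$ in the Bergman space. The centre of this disc is a constant function, which is a reproducing kernel. We show that almost every boundary point of an analytic disc generates at least as large a von Neumann dimension as its centre. Thus the kernel is the worst case, and the problem for an arbitrary vector reduces to a problem about zeros of holomorphic functions. {\bf This reduction is the new step.} It also works on every bounded symmetric domain.

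The tools have well-known sources. The maps $f\mapsto f(w\,\cdot)$ form the simplest of the contraction semigroups of Olshanskii \cite{Ol}. Our estimate for analytic discs is a version of Brown's subharmonicity theorem \cite{Br} and Arveson's Jensen inequality \cite{Ar} for the Fuglede--Kadison determinant \cite{FK}; we prove the form that we need. The device of dividing out one zero of a function vanishing on an orbit is taken from \cite{Jo}.

We begin with the definitions and then state the results.

\section{Preliminaries}

\noindent{\bf Weighted Bergman spaces.}
Let $D\subset\C^n$ be a bounded symmetric domain in its standard realization, so that $D$ is convex and invariant under the rotations $r_\theta(z)=e^{-i\theta}z$. Let $G$ be the identity component of its group of biholomorphisms, $K$ its Bergman kernel, and $J_g$ the complex Jacobian of $g\in G$. Fix a real number $\nu$ for which the measure $d\mu=K(z,z)^{1-\nu}dV$ is finite; any $\nu\ge1$ will do. The {\bf weighted Bergman space} $H$ consists of the holomorphic functions in $L^2(D,\mu)$. After a choice of branches, with $\pi(e)=1$, the formula
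\[
\pi(g)f=(J_{g^{-1}})^{\nu}\cdot(f\circ g^{-1})
\]
defines a projective unitary representation of $G$ on $L^2(D,\mu)$ preserving $H$. Nothing below depends on the branches.

Let $k_z\in H$ be the reproducing kernel at $z$, so that $f(z)=\langle f,k_z\rangle$. It depends antiholomorphically on $z$. The function $k_0$ is constant, and $\pi(h)1$ is a non-zero multiple of $k_{h(0)}$.

The homogeneous expansion $f=\sum_jf_j$ of $f\in H$ is orthogonal. Hence
\begin{equation}\label{disc}
w\longmapsto f(w\,\cdot)=\sum_{j\ge0}w^jf_j
\end{equation}
is a continuous map from the closed unit disc $\overline\D$ to $H$, holomorphic in $\D$. Its value at $e^{i\theta}$ is a non-zero multiple of $\pi(r_\theta)f$. A continuous map from $\overline\D$ to a Hilbert space which is holomorphic in $\D$ will be called an {\bf analytic disc}.

For $D=\D$ we have $G\cong\PSL(2,\R)$, and we put $s=2\nu$. Then $s$ is any real number greater than $1$, and $\mu$ is a constant multiple of $(1-|z|^2)^{s-2}dx\,dy$.

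\bigskip
\noindent{\bf Von Neumann dimension.}
Let $\Gamma\subset G$ be a discrete subgroup, with a measurable fundamental domain $\Omega\subset D$. Then $L^2(D,\mu)\cong\ell^2(\Gamma)\otimes L^2(\Omega,\mu)$, and the operators $\pi(\gamma)$ generate the twisted group von Neumann algebra $M$ of $\Gamma$. It has a faithful normal tracial state $\tau$ with $\tau(\pi(\gamma))=0$ for $\gamma\ne e$.

A closed $\Gamma$-invariant subspace $V\subset H$ is an $M$-module. If $K_V$ is its reproducing kernel, its {\bf von Neumann dimension} is
\begin{equation}\label{dim}
\dim_\Gamma V=\int_\Omega K_V(z,z)\,d\mu(z).
\end{equation}
This dimension depends only on the isomorphism class of the module. It is additive on orthogonal sums, countably subadditive on closed linear spans, and zero only for $V=0$. For these facts see \cite{GHJ,Jo} and \cite[Ch.~1]{Lu}. Put $d=\dim_\Gamma H\in(0,\infty]$. For the disc, with the metric of curvature $-1$, formula \eqref{dim} gives
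\[
d=\frac{s-1}{4\pi}\,\Area(\Gamma\backslash\D).
\]

For $\xi=(\xi_1,\dots,\xi_m)\in H^m$ let $[\Gamma\xi]$ be the closed span of all the vectors $\pi(\gamma)\xi_j$. The {\bf rank} of $\xi$ is
\[
\rk\xi=\dim_\Gamma[\Gamma\xi]\le\min(m,d).
\]
It depends only on the subspace $E$ spanned by the $\xi_j$, and we also write $\rk E$. The orbit of $\xi$ is {\bf complete} if $[\Gamma\xi]=H$, or equivalently $\rk\xi=d$. It is {\bf independent} if a relation $\sum_jx_j\xi_j=0$ with $x_j\in M$ forces all $x_j$ to vanish. By Lemma \ref{rank} below, this is equivalent to $\rk\xi=m$. For $m=1$ these are the notions of a cyclic and of a separating vector.

A vector $f$ is {\bf Bessel} if $\sum_\gamma|\langle u,\pi(\gamma)f\rangle|^2\le C\|u\|^2$ for some $C$ and all $u\in H$.

\section{Main results}

\subsection{Complete orbits in the disc}

``Almost every $g$'' always refers to Haar measure on $G$. The orbit of $\pi(g)\xi$ under $\Gamma$ is complete if and only if the orbit of $\xi$ under $g^{-1}\Gamma g$ is, so moving the vectors amounts to conjugating the group.

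\begin{theorem}\label{main}
Let $D=\D$ and $s>1$. Let $\Gamma\subset\PSL(2,\R)$ be any discrete subgroup, and let $E\subset H$ be any subspace of finite dimension $m\ge1$. Then for almost every $g\in G$,
\[
\rk\bigl(\pi(g)E\bigr)=\min\Bigl(m,\ \frac{s-1}{4\pi}\Area(\Gamma\backslash\D)\Bigr).
\]
\end{theorem}

The proof is in Section \ref{mainproof}. For $m=1$ the theorem answers the question of Perelomov in the following form.

\begin{corollary}\label{cor}
Let $f\in H$ be non-zero. For almost every $g\in G$, the vector $\pi(g)f$ is cyclic for $\Gamma$ if and only if $(s-1)\Area(\Gamma\backslash\D)\le4\pi$, and separating if and only if $(s-1)\Area(\Gamma\backslash\D)\ge4\pi$. \qed
\end{corollary}

For example, every non-zero function has a complete orbit under almost every conjugate of $\PSL(2,\Z)$ exactly when $s\le13$. At $s=13$ almost every translate of it is both cyclic and separating. The statements are invariant under unitary equivalence, so they hold in every model of the holomorphic discrete series.

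\subsection{Orbits in bounded symmetric domains}

In higher dimension we compare an arbitrary vector with the kernels.

\begin{theorem}\label{domain}
Let $D$ be a bounded symmetric domain, let $\Gamma\subset G$ be discrete, and put $\delta=\sup_{z\in D}\rk k_z$.
\begin{description}
\item[(A)] $\rk k_z=\delta$ for almost every $z\in D$.
\item[(B)] If $f\in H$ is non-zero, then $\rk(\pi(g)f)\ge\delta$ for almost every $g\in G$.
\end{description}
In particular, if one orbit $\Gamma z$ is a set of uniqueness for $H$, then for every non-zero $f$ the vector $\pi(g)f$ is cyclic for almost every $g$.
\end{theorem}

\begin{corollary}\label{large}
For every discrete $\Gamma\subset G$ there is a number $\nu_0$ with the following property. If $\nu\ge\nu_0$ and $f\in H$ is non-zero, then $\pi(g)f$ is separating for almost every $g$.
\end{corollary}

Both statements are proved in Section \ref{higher}.

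\begin{remark}
Theorem \ref{main} itself does not extend to all domains. Take $D=\D^2$, weight $s=7$ in each variable, and $\Gamma=\PSL(2,\Z)\times\Gamma_0(3)$. The two factors have dimensions $1/2$ and $2$, so $d=1$. Each vector $\pi(g)1$ is a tensor product, so by \eqref{dim} its rank is at most $(1/2)\cdot1$. Hence its orbit is never complete.
\end{remark}

\subsection{The exceptional set}

The null set in Theorem \ref{main} cannot be omitted, and it need not be contained in a closed nowhere dense set.

\begin{theorem}\label{dense}
Let $D=\D$, $s>1$, and let $\Gamma$ be a lattice. Let $\Delta$ be a countable group with $\Gamma\subset\Delta\subset G$, such that $\Gamma\cap g^{-1}\Gamma g$ has finite index in $\Gamma$ for all $g\in\Delta$. Then there is a non-zero $f\in H$ such that $\pi(g)f$ is not cyclic for any $g\in\Delta$.
\end{theorem}

One can take $\Delta=\Gamma$ for any lattice. For $\Gamma=\PSL(2,\Z)$ one can take the dense subgroup $\Delta=\PSL(2,\Q)$. The proof is in Section \ref{exceptional}.

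Our argument gives no lower frame bounds, and it leaves the following question open.

\begin{question}
Let $\Gamma$ be cocompact, $d<1$, and let $f\ne0$ be a smooth vector. Is the orbit of $\pi(g)f$ a frame for almost every $g$?
\end{question}

\section{From reproducing kernels to arbitrary vectors}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

We deduce the theorem from two statements. The first one treats the lowest $m$ weight vectors. For $m=1$ and a lattice $\Gamma$ it is essentially the theorem of Jones \cite{Jo}.

\begin{theorem}\label{jets}
Let $D=\D$, and let $h\in G$ be such that $h(0)$ has trivial stabilizer in $\Gamma$. Then the vectors $\pi(h)z^j$ are Bessel, and
\[
\rk\bigl(\pi(h)1,\pi(h)z,\dots,\pi(h)z^{m-1}\bigr)=\min(m,d).
\]
\end{theorem}

The second one holds for any $D$.

\begin{theorem}\label{boundary}
Let $F:\overline\D\to H^m$ be an analytic disc such that the components of $F(0)$ are Bessel. Then $\rk F(e^{i\theta})\ge\rk F(0)$ for almost every $\theta$.
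\end{theorem}

They are proved in Sections \ref{jetproof} and \ref{boundaryproof}.

\begin{proof}[Proof of Theorem \ref{main}]
The Wronskian of a basis of $E$ is not identically zero. So there is a point of $\D$ at which no non-zero element of $E$ vanishes to order $m$ or more. Let $h_0\in G$ send this point to $0$. Since Jacobians have no zeros, $\pi(h_0)E$ has the same property at $0$. Therefore it has a basis $f_0,\dots,f_{m-1}$ with $f_j(z)=z^j+O(z^{j+1})$.

Let $h\in G$ be such that $h(0)$ has trivial stabilizer. This holds for almost every $h$. Put
\[
F_j(w)=w^{-j}\,\pi(h)\bigl(f_j(w\,\cdot)\bigr),\qquad F=(F_0,\dots,F_{m-1}).
\]
By \eqref{disc}, $F$ is an analytic disc with $F_j(0)=\pi(h)z^j$. The components of $F(e^{i\theta})$ span $\pi(hr_\theta h_0)E$. Theorems \ref{jets} and \ref{boundary}, together with the bound $\rk\le\min(m,d)$, give
\begin{equation}\label{circle}
\rk\bigl(\pi(hr_\theta h_0)E\bigr)=\min(m,d)\quad\text{for almost every }\theta.
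\end{equation}

The function $g\mapsto\rk(\pi(g)E)$ is measurable. Indeed, the rank is lower semicontinuous by Lemma \ref{rank}(C), and $\pi(g)$ can locally be chosen strongly continuous in $g$. By Fubini's theorem there is a $\theta$ for which the equality in \eqref{circle} holds for almost every $h$. Right translation by $r_\theta h_0$ preserves null sets, and the theorem follows.
\end{proof}

\subsection{A sketch of the proof of Theorem \ref{boundary}}

A tuple $\xi$ of Bessel vectors has a bounded Gram operator $(\xi|\xi)$, which is an $m\times m$ matrix over $M$. The function $\Tr\log((\xi|\xi)+\eps)$ is plurisubharmonic in $\xi$. As $\eps\to0$ it behaves like $(m-\rk\xi)\log\eps$. The mean value inequality therefore bounds the rank at the centre of a disc by the average rank on its boundary. Cutting by a projection turns this average bound into a bound almost everywhere.

In our application the boundary values are arbitrary vectors of $H$, so their Gram operators may be unbounded. We handle this by a variational formula, which extends the function above continuously to all of $H^m$.

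\section{Background from operator algebras}

Let $N=M_m(M)$, acting on columns $\xi\in H^m$. Put $\Tr x=\sum_j\tau(x_{jj})$, so that $\Tr1=m$. Let $L^2(N)$ be the completion of $N$ in the norm $\Tr(x^*x)^{1/2}$. For the standard facts on traces used here see \cite[Ch.~V]{Ta}.

\subsection{Supports and rank}

The {\bf support} $p(\xi)$ of $\xi\in H^m$ is the smallest projection $p\in N$ with $p\xi=\xi$. For $x\in N$, the equality $x\xi=0$ is equivalent to $xp(\xi)=0$.

\begin{lemma}\label{rank}\leavevmode
\begin{description}
\item[(A)] $\rk\xi=\Tr p(\xi)$. In particular, $\rk\xi=m$ if and only if the orbit of $\xi$ is independent.
\item[(B)] $\rk(x\xi)\le\rk\xi$ for all $x\in N$.
\item[(C)] The rank is lower semicontinuous on $H^m$.
\end{description}
\end{lemma}

\begin{proof}
(A) The normal positive functional $x\mapsto\langle x\xi,\xi\rangle$ has a density in $L^1(N)$ with support $p(\xi)$. Sending $\xi$ to the square root of this density identifies $\overline{N\xi}=[\Gamma\xi]^m$ with $L^2(N)p(\xi)$. As $M$-modules these have dimensions $m\rk\xi$ and $m\Tr p(\xi)$. Finally, $p(\xi)=1$ means that no non-zero matrix, and hence no non-zero row, annihilates $\xi$.

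(B) The components of $x\xi$ lie in $[\Gamma\xi]$.

(C) Let $\xi_n\to\xi$ and $\rk\xi_n\to\rho$. Let $t\in N$ be an ultraweak cluster point of the projections $1-p(\xi_n)$. Then $0\le t\le1$ and $\Tr t=m-\rho$. Also $t\xi=0$, because $\|(1-p(\xi_n))\xi\|\le\|\xi-\xi_n\|$. Hence $t\le1-p(\xi)$, and so $\rk\xi\le\rho$.
\end{proof}

\subsection{Bounded vectors}

\begin{lemma}\label{bessel}
Bessel vectors are dense in $H$. They include $\pi(h)1$ for all $h\in G$, and, when $D=\D$, all the vectors $\pi(h)z^j$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2(D,\mu)$ onto $H$; it commutes with $\pi(G)$. Suppose that $v\in L^2(D,\mu)$ is supported in a compact set $S$. Since $\Gamma$ acts properly, the sets $\gamma S$ cover each point at most $C$ times, for some $C$. For $u\in H$ we get
\[
\sum_\gamma|\langle u,\pi(\gamma)Pv\rangle|^2\le\|v\|^2\sum_\gamma\int_{\gamma S}|u|^2d\mu\le C\|v\|^2\|u\|^2 .
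\]
Thus $Pv$ is Bessel. These vectors form a dense $\pi(G)$-invariant subspace of $H$. If $S$ is a small round ball about $0$, rotation invariance shows that $P(1_S)$ is a non-zero constant. For $D=\D$ it shows that $P(z^j1_S)$ is a non-zero multiple of $z^j$.
\end{proof}

Call $\xi\in H^m$ {\bf bounded} if $\|x\xi\|^2\le C\Tr(x^*x)$ for some $C$ and all $x\in N$. A tuple of Bessel vectors is bounded. Indeed, when the entries of $x$ are finite combinations of the $\pi(\gamma)$, this is the dual form of the Bessel inequality, and such $x$ are strongly dense in $N$. So bounded vectors form a dense subspace of $H^m$, and this subspace is $N$-invariant.

For bounded $\xi$, the map $x\mapsto x\xi$ extends to a bounded operator $R_\xi:L^2(N)\to H^m$. If $\eta$ is also bounded, $R_\eta^*R_\xi$ commutes with left multiplication by $N$. It is therefore right multiplication by an element $(\xi|\eta)\in N$, which is characterized by
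\begin{equation}\label{gram}
\langle x\xi,\eta\rangle=\Tr\bigl(x\,(\xi|\eta)\bigr)\qquad(x\in N).
\end{equation}
By \eqref{gram}, this pairing is linear in $\xi$ and satisfies
\[
(\xi|\eta)^*=(\eta|\xi),\qquad(x\xi|y\eta)=x(\xi|\eta)y^*,\qquad(\xi|\xi)\ge0 .
\]
Moreover, the support projection of $(\xi|\xi)$ is $p(\xi)$.

\section{Jets along a Fuchsian orbit}\label{jetproof}

\begin{proof}[Proof of Theorem \ref{jets}]
Put $a=h(0)$ and $\xi_j=\pi(h)z^j$ for $0\le j<m$. These vectors are Bessel by Lemma \ref{bessel}. A function is orthogonal to $1,z,\dots,z^{m-1}$ exactly when it vanishes to order at least $m$ at $0$. Hence it is orthogonal to $\pi(\gamma)\xi_0,\dots,\pi(\gamma)\xi_{m-1}$ exactly when it vanishes to order at least $m$ at $\gamma a$.

If $[\Gamma\xi]=H$, then $\rk\xi=d$. Since $\rk\xi\le\min(m,d)$, the theorem holds in this case.

Otherwise there is a non-zero $u\in H$ vanishing to order at least $m$ at every point of $\Gamma a$. Let $l\ge m$ be its exact order at $a$, and put
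\[
u_i(z)=\frac{u(z)}{(z-a)^{l-i}},\qquad0\le i<m .
\]
These functions belong to $H$, because they are holomorphic and the denominators are bounded below outside a small disc about $a$. The function $u_i$ has order exactly $i$ at $a$. It still has order at least $m$ at $\gamma a$ for each $\gamma\ne e$, since $\gamma a\ne a$.

No non-trivial combination of the $u_i$ vanishes to order $m$ at $a$. So the matrix $(\langle\xi_j,u_i\rangle)$ is invertible, and suitable combinations $v_0,\dots,v_{m-1}$ of the $u_i$ satisfy
\[
\langle\xi_j,v_i\rangle=\delta_{ij},\qquad\langle\pi(\gamma)\xi_j,v_i\rangle=0\quad(\gamma\ne e).
\]
By normality, $\langle x\xi_j,v_i\rangle=\delta_{ij}\tau(x)$ for all $x\in M$. Suppose that $\sum_jx_j\xi_j=0$ with $x_j\in M$. Applying $x_i^*$ and pairing with $v_i$ gives $\tau(x_i^*x_i)=0$, so $x_i=0$. The orbit is thus independent and $\rk\xi=m$. As $\rk\xi\le\min(m,d)$, the theorem holds in this case too.
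\end{proof}

\section{Rank on the boundary of an analytic disc}\label{boundaryproof}

\subsection{A regularized determinant}

For $0<\eps<1$ and $\xi\in H^m$ define
\begin{equation}\label{Phi}
\Phi_\eps(\xi)=\inf_b\bigl\{\langle b\xi,\xi\rangle+\eps\Tr b-\Tr\log b-m\bigr\},
\end{equation}
where $b$ runs over the positive invertible elements of $N$ with $b\le\eps^{-1}$. The infimum is finite, since $\eps t-\log t-1\ge\log\eps$ for $t>0$.

\begin{lemma}\label{Philemma}\leavevmode
\begin{description}
\item[(A)] $|\Phi_\eps(\xi)-\Phi_\eps(\eta)|\le\eps^{-1}(\|\xi\|+\|\eta\|)\|\xi-\eta\|$.
\item[(B)] $\Phi_\eps(\xi)\le\|\xi\|^2+(m-\rk\xi)\log\eps$.
\item[(C)] If $\xi$ is bounded, then $\Phi_\eps(\xi)=\Tr\log\bigl((\xi|\xi)+\eps\bigr)$, and
\[
\lim_{\eps\to0}\frac{\Phi_\eps(\xi)}{\log\eps}=m-\rk\xi .
\]
\end{description}
\end{lemma}

\begin{proof}
(A) Each expression in braces in \eqref{Phi} satisfies this estimate.

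(B) Put $p=p(\xi)$ and take $b=p+\eps^{-1}(1-p)$. Then $\langle b\xi,\xi\rangle=\|\xi\|^2$, $\eps\Tr b\le m$, and $-\Tr\log b=(m-\rk\xi)\log\eps$.

(C) For a norm-differentiable path $c_t$ of positive invertible elements we have
\begin{equation}\label{logder}
\frac{d}{dt}\Tr\log c_t=\Tr(c_t^{-1}\dot c_t).
\end{equation}
Put $c=(\xi|\xi)+\eps$. Applying \eqref{logder} to $c_t=b^{t/2}cb^{t/2}$ gives the Fuglede--Kadison identity
\[
\Tr\log(b^{1/2}cb^{1/2})=\Tr\log b+\Tr\log c .
\]
By \eqref{gram} and the inequality $t-1\ge\log t$, the expression in braces in \eqref{Phi} is
\[
\Tr(b^{1/2}cb^{1/2}-1)-\Tr\log b\ \ge\ \Tr\log c .
\]
Equality holds for $b=c^{-1}$, which is admissible. This proves the formula.

As $\eps\to0$, the functions $\log(t+\eps)/\log\eps$ converge boundedly, on the spectrum of $(\xi|\xi)$, to the indicator function of $\{0\}$. So the limit is $\Tr(1-p(\xi))=m-\rk\xi$.
\end{proof}

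\subsection{The mean value inequality}

\begin{lemma}\label{mean}
For every analytic disc $F:\overline\D\to H^m$,
\[
\Phi_\eps(F(0))\le\frac1{2\pi}\int_0^{2\pi}\Phi_\eps(F(e^{i\theta}))\,d\theta .
\]
\end{lemma}

\begin{proof}
The Fej\'er means of $F$ are polynomials in $w$ converging to $F$ uniformly on $\overline\D$. Their coefficients can be approximated by bounded vectors. By Lemma \ref{Philemma}(A), we may therefore assume that $F$ is a polynomial with bounded coefficients.

Then $c(w)=(F(w)|F(w))+\eps$ is a polynomial in $w,\bar w$ with values in the positive invertible elements of $N$, and $\Phi_\eps(F)=\Tr\log c$. Writing $F'=\partial_wF$, we have
\[
\partial_wc=(F'|F),\qquad\partial_{\bar w}c=(F|F'),\qquad\partial_w\partial_{\bar w}c=(F'|F').
\]
By \eqref{logder} and the trace property,
\[
\partial_w\partial_{\bar w}\Tr\log c=\Tr(c^{-1}S),\qquad S=(F'|F')-(F'|F)\,c^{-1}(F|F').
\]
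Put $y=(F'|F)c^{-1}$. Expanding the right-hand side shows that
\[
S=(F'-yF\,|\,F'-yF)+\eps\,yy^*\ \ge\ 0 .
\]
Hence $\Tr(c^{-1}S)\ge0$, so $\Phi_\eps\circ F$ is subharmonic, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Let $p=p(F(0))$ and $\widetilde F=pF$. This is an analytic disc with the same centre as $F$, and this centre is a bounded vector. Put
\[
\rho=\frac1{2\pi}\int_0^{2\pi}\rk\widetilde F(e^{i\theta})\,d\theta ;
\]
the integrand is measurable by Lemma \ref{rank}(C). Lemmas \ref{mean} and \ref{Philemma}(B) give
\[
\Phi_\eps(F(0))\le\max_{\overline\D}\|F\|^2+(m-\rho)\log\eps .
\]
Divide by the negative number $\log\eps$ and let $\eps\to0$. By Lemma \ref{Philemma}(C) we obtain $m-\rk F(0)\ge m-\rho$, that is, $\rho\ge\Tr p$.

On the other hand, the support of $\widetilde F(w)$ is at most $p$, so $\rk\widetilde F(w)\le\Tr p$ for every $w$. It follows that $\rk\widetilde F(e^{i\theta})=\Tr p$ for almost every $\theta$. For such $\theta$, Lemma \ref{rank}(B) gives
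\[
\rk F(e^{i\theta})\ge\rk\widetilde F(e^{i\theta})=\rk F(0).\qedhere
\]
\end{proof}

\section{Orbits in bounded symmetric domains}\label{higher}

\begin{proof}[Proof of Theorem \ref{domain}]
(A) Fix $z_0=h(0)$ and $\zeta\in D$. The map $F(w)=\pi(h)k_{\bar w\zeta}$ is an analytic disc. Its value at $w$ is a non-zero multiple of $k_{h(\bar w\zeta)}$, and its centre is Bessel by Lemma \ref{bessel}. By Theorem \ref{boundary},
\[
\rk k_{h(r_\theta\zeta)}\ge\rk k_{z_0}\quad\text{for almost every }\theta .
\]
This holds for each $\zeta$, and the maps $hr_\theta$ preserve null sets. By Fubini's theorem, $\rk k_z\ge\rk k_{z_0}$ for almost every $z$. Now let $z_0$ run through a sequence along which $\rk k_{z_0}\to\delta$.

(B) Choose $h_0\in G$ such that $f_0=\pi(h_0)f$ does not vanish at $0$. By (A), $\rk(\pi(h)1)=\delta$ for almost every $h\in G$. For such $h$ consider the analytic disc $F(w)=\pi(h)(f_0(w\,\cdot))$. Its centre $f_0(0)\pi(h)1$ is Bessel and has rank $\delta$. Its value at $e^{i\theta}$ is a non-zero multiple of $\pi(hr_\theta h_0)f$. Theorem \ref{boundary} and Fubini's theorem finish the proof, as in Section \ref{mainproof}.

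Finally, $\Gamma z$ is a set of uniqueness exactly when $[\Gamma k_z]=H$. In that case $\delta=d\le1$, and (B) gives cyclicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
Conjugating $\Gamma$, we may assume that $0$ has trivial stabilizer. For $\gamma\ne e$ we then have
\[
|J_\gamma(0)|^2=K(0,0)/K(\gamma0,\gamma0)<1,
\]
because the homogeneous expansion of $K$ shows that $K(z,z)>K(0,0)$ for $z\ne0$. Moreover, $\sum_\gamma|J_\gamma(0)|^2<\infty$. Indeed, a small ball about $0$ has disjoint translates in the bounded set $D$, and the mean value inequality bounds $|J_\gamma(0)|^2$ by a constant times the volume of the corresponding translate. By dominated convergence there is $\nu_0\ge2$ such that
\[
\sum_{\gamma\ne e}|J_\gamma(0)|^\nu<1\qquad\text{for }\nu\ge\nu_0 .
\]

Let $u=1/\|1\|$. Then $|\langle\pi(\gamma)u,u\rangle|=|J_{\gamma^{-1}}(0)|^\nu$, and \eqref{gram} gives
\[
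(u|u)=\sum_\gamma\langle\pi(\gamma)u,u\rangle\,\pi(\gamma)^* .
\]
Thus $\|(u|u)-1\|<1$, so $(u|u)$ is invertible and $\rk u=1$. Hence $\delta=1$, and Theorem \ref{domain}(B) applies.
\end{proof}

\section{Dense exceptional sets}\label{exceptional}

\begin{proof}[Proof of Theorem \ref{dense}]
We first find non-zero invariant subspaces of arbitrarily small dimension. The lattice $\Gamma$ contains an element $\gamma$ of infinite order. Since $\tau(\pi(\gamma)^n)=0$ for $n\ne0$, the spectral distribution of $\pi(\gamma)$ with respect to $\tau$ is uniform on the circle. So for every $n$ the identity of $M$ is a sum of $n$ projections of trace $1/n$. One of them, say $q$, does not annihilate the constant function $1\in H$. By Lemma \ref{rank}(A), the non-zero subspace $[\Gamma(q1)]$ has dimension at most $1/n$.

Each double coset $C=\Gamma g\Gamma\subset\Delta$ is a union of finitely many cosets $\Gamma g_1,\dots,\Gamma g_{n_C}$. There are countably many double cosets, so we can choose non-zero closed $\Gamma$-invariant subspaces $U_C\subset H$ with
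\[
\sum_Cn_C\dim_\Gamma U_C<d .
\]
Let $W_C$ be the closed span of the subspaces $\pi(g)^{-1}U_C$ for $g\in C$. It is $\Gamma$-invariant, and it is already spanned by the $n_C$ subspaces $\pi(g_i)^{-1}U_C$.

We claim that $\dim_\Gamma W_C\le n_C\dim_\Gamma U_C$. The group
\[
\Gamma'=\Gamma\cap\bigcap_ig_i^{-1}\Gamma g_i
\]
has finite index $l$ in $\Gamma$. Conjugate lattices have equal covolumes, so $\Gamma'$ also has index $l$ in each $g_i^{-1}\Gamma g_i$. Formula \eqref{dim} now gives
\[
\dim_{\Gamma'}\bigl(\pi(g_i)^{-1}U_C\bigr)=l\dim_\Gamma U_C,\qquad\dim_{\Gamma'}W_C=l\dim_\Gamma W_C .
\]
The claim follows from the subadditivity of $\dim_{\Gamma'}$.

Consequently the closed span of all the $W_C$ has dimension less than $d$, and some non-zero $f\in H$ is orthogonal to it. If $g\in C$, then $\pi(g)f$ is orthogonal to the non-zero invariant subspace $U_C$, and so is its whole orbit. Therefore $\pi(g)f$ is not cyclic.
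\end{proof}

\end{document}
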